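\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\gt{\mathfrak t}
\def\cald{\mathcal D}
\def\calo{\mathcal O}
\def\bi{\bar\iota}
\def\saw#1{(\!(#1)\!)}

\begin{document}

\title[Contact structures and extremal metrics]{Contact Structures with no Extremal Sasaki Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sasaki-extremal, Sasaki-Einstein, symplectic homology, Hilbert series}
\subjclass{53C25 primary, 53D40 secondary}

\begin{abstract}
We show that contact topology obstructs extremal Sasaki metrics. Every homotopy sphere of dimension at least five which bounds a parallelizable manifold carries infinitely many contact structures of positive Sasaki type that support no extremal Sasaki metric, and hence no Sasaki-Einstein metric, for any CR structure and any Reeb vector field. In each dimension all but finitely many of Ustilovsky's contact spheres have this property. The obstruction is a recurrence condition on the ranks of equivariant symplectic homology. Along the way we prove that if these ranks are sparse and the Sasaki cone has dimension greater than one, then the Hilbert series of the affine cone is cyclotomic.
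\end{abstract}

\maketitle

\section{Introduction}

Boyer, Galicki and Simanca, who introduced extremal Sasaki metrics in \cite{BGS06}, asked whether a positive Sasakian manifold can fail to admit one \cite[Question 6.1]{BGS08}. The Lichnerowicz obstruction of Gauntlett, Martelli, Sparks and Yau \cite{GMSY} gives one dimensional Sasaki cones without extremal metrics. Boyer and van Coevering \cite{BvC} extended it by means of relative K-stability, and found Sasaki cones of higher dimension with empty extremal set on homotopy spheres and other Brieskorn manifolds.

These obstructions, like the recent Yau-Tian-Donaldson correspondence of Jubert and Pan \cite{JP}, concern one affine cone at a time. A contact manifold can be the link of several inequivalent cones \cite{BP}, and the instability of one of them says nothing about the others. So it has remained possible that the contact manifolds of \cite{BvC} carry extremal metrics after a change of CR structure. The smooth structure cannot prevent this, since by Liu, Sano and Tasin \cite{LST} the homotopy spheres in question all admit Sasaki-Einstein metrics. We show that the contact structure does.

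\begin{thm}\label{main}
Let $M$ be a homotopy sphere of dimension $2n-1\geq5$ which bounds a parallelizable manifold, or any other manifold in Table \ref{tab}. Then $M$ carries infinitely many pairwise non-contactomorphic contact structures $\cald$ of positive Sasaki type such that no Sasakian structure whose contact structure is isomorphic to $\cald$ is extremal. In particular, none is Sasaki-Einstein.
\end{thm}

The list includes every manifold in \cite[Theorem 1]{BvC}. On spheres no such contact structure seems to have been known, even for Sasaki-Einstein metrics. The examples are the links of $z_0^k+g(z_1,\dots,z_n)$ with $k$ large (Theorem \ref{links}), among them Ustilovsky's spheres \cite{Ust}. They violate a general obstruction, Theorem \ref{obstruction}, which involves only the ranks of equivariant symplectic homology.

The difficulty is to find a destabilizing holomorphic function on a cone of which only the contact link is known. Work of McLean \cite{McL} and of Li and Zhou \cite{LZ1} recovers the minimal discrepancy of the cone from its link. We reach the Hilbert series. Its poles correspond to closed Reeb orbits, and the signs at the poles are governed by the indices of these orbits. When the homology is sparse and the Sasaki cone has dimension greater than one, we show that the indices increase with the period. The resulting sign changes account for every zero of the Hilbert series, which is therefore cyclotomic (Theorem \ref{cyclotomic}), and its factors give the function we need. The model for this count is the theorem of Kobayashi and Ochiai \cite{KO}; a similar interlacing occurs in \cite{BH}. One dimensional Sasaki cones are treated separately, using the boundedness theorem of Xu and Zhuang \cite{XZ}.

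Our lower bound on $k$ is not effective, and we do not classify the Sasakian structures on these contact manifolds.

\section{Background}

Our general reference is \cite{BG}. Throughout, $(M,\cald)$ is a closed, simply connected, co-oriented contact manifold of dimension $2n-1\geq5$ with $c_1(\cald)=0$. It \emph{supports} a Sasakian structure if the contact structure of the latter is isomorphic to $\cald$.

Given such a structure, let $Y=\operatorname{Spec}R$ be its affine cone, with vertex $o$, and put $Y^*=Y\setminus\{o\}$. Let $T$ be a maximal compact torus of automorphisms of $Y$ containing the Reeb flow. We write $\gt$ for its Lie algebra, $N=\ker\exp\subset\gt$ for the lattice, $\Lambda=N^*$ for the characters, and $\gt^+$ for the Sasaki cone. Every $\xi\in\gt^+$ is the Reeb field of a Sasakian structure supported by $(M,\cald)$. There is a nowhere vanishing holomorphic $n$-form $\Omega$ on $Y^*$ of some weight $A\in\Lambda$ \cite{FOW}.

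We call $(M,\cald)$ \emph{terminal} if it supports a Sasakian structure for which $Y$ has terminal singularities. By \cite[Theorem 1.1]{McL} the minimal discrepancy is then a contact invariant, so all of its cones are terminal. We assume this from now on. Then $R$ is Gorenstein, $A>0$ on $\gt^+$, and the Hilbert series satisfies
\begin{equation}\label{gor}
H(x)=\sum_{\alpha\in\Lambda}\dim R_\alpha\,x^\alpha,\qquad H(x^{-1})=(-1)^nx^AH(x).
\end{equation}
A character is \emph{radial} if it is a multiple of $A$. The obstruction of Boyer and van Coevering reads as follows.

\begin{thm}[{\cite[\S4]{BvC}}]\label{bvc}
If $Y$ has a nonzero holomorphic function of weight $jA$ with $0<j<1/n$, then no $\xi\in\gt^+$ is the Reeb field of an extremal Sasaki metric with cone $Y$.
\end{thm}

For rational $\lambda\in\gt$ let $Y^\lambda\subset Y^*$ be the fixed set of $\exp\lambda$. Let $F$ be a component of $Y^\lambda$, of dimension $d$ and with conormal weights $a_1,\dots,a_{n-d}$. Its \emph{index} is
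\[
\iota=A(\lambda)+\sum_i\{-a_i(\lambda)\},
\]
where braces denote the fractional part. This is an integer, as one sees by letting $\exp\lambda$ act on $\Omega$ at a point of $F$.

Fix a primitive $\xi\in N\cap\gt^+$. It defines a $\C^*$ action and a grading of $R$, with Hilbert series $H_\xi$. Put $I=A(\xi)$. A \emph{sector} is a pair $s=(t,F)$, where $t\in\Q$ is its \emph{time} and $F$ is a component of $Y^{t\xi}$. We write $\iota(s)$ for its index and $\bi(s)=\iota(s)+\dim F-1$. From the definition,
\begin{equation}\label{sym}
\begin{gathered}
\iota(t+1,F)=\iota(t,F)+I,\qquad \iota(-t,F)=n-1-\bi(t,F),\\
tI\leq\iota(s)\leq\bi(s)\leq tI+n-1 .
\end{gathered}
\end{equation}
The sectors with $t>0$ are the Morse-Bott families of closed Reeb orbits of $\xi$, and $2\iota(s)-2$ is their lower SFT index. By \cite{LZ1}, the least value of $\iota(s)-1$ for $t>0$ is the minimal discrepancy of $Y$. Hence
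\begin{equation}\label{two}
\iota(s)\geq2\qquad\text{for }t>0 .
\end{equation}

Sectors also describe the poles of $H_\xi$. Near $\zeta=e^{2\pi it}$ the orbifold Riemann-Roch theorem \cite{Kaw} gives
\begin{equation}\label{loc}
H_\xi(x)=\sum_F\frac{\kappa_F+o(1)}{\prod_i(1-e^{2\pi ia_i(t\xi)})}\,(1-x/\zeta)^{-\dim F}+O(1),
\end{equation}
where $F$ runs over the components of $Y^{t\xi}$, and $\kappa_F>0$ is the multiplicity of the graded ring of $F$. By \eqref{gor} the function $h(t')=i^ne^{\pi iIt'}H_\xi(e^{2\pi it'})$ is real. Using $1-e^{2\pi i\theta}=-2ie^{\pi i\theta}\sin\pi\theta$, we find that the leading term which $s=(t,F)$ contributes to $h$ is a positive multiple of
\begin{equation}\label{sign}
(-1)^{\iota(s)}(t-t')^{-\dim F}.
\end{equation}

\section{Symplectic Homology of Sasakian Manifolds}

By \eqref{two}, a small nondegenerate perturbation of the contact form of $\xi$ is index-positive. So the positive equivariant symplectic homology $SH^{+,S^1}_*(M,\cald)$ can be defined in the symplectization, and is a contact invariant; see \cite[\S4.1.2]{BO} and \cite[\S9.5]{CO}. All coefficients are rational.

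We need to know that the Morse-Bott spectral sequence of \cite{KvK,BMvK} degenerates. This is what Bourgeois' computation of contact homology \cite{Bou} predicts; for regular structures compare \cite{GGM}. We deduce it from the Atiyah-Bott localization argument.

\begin{prop}\label{floer}
For every $k$,
\[
\dim SH^{+,S^1}_k(M,\cald)=\sum_{s=(t,F),\ t>0}\dim H^{k+n-1-2\iota(s)}(F/\C^*).
\]
\end{prop}

\begin{proof}
Take a convex radial Hamiltonian on the symplectization which vanishes near the negative end and has slope $a$, where $a$ is not a period. Its nonconstant orbits form Morse-Bott manifolds $F\cap M$, one for each sector with $0<t<a$, and they are ordered by action according to $t$. The torus $G=S^1\times S^1$ acts on loops, by rotating the parameter and by the Reeb flow, and it preserves the action functional.

Form the $G$-equivariant Floer cohomology $HF_G$ of these orbits by the Borel construction, as in \cite{LJ}. The Floer data depend equivariantly on a point of $S^{2m+1}\times S^{2m+1}$. Since $G$ acts freely there, transversality holds for generic data. Near the negative end we use a Reeb invariant cylindrical almost complex structure, independent of the parameters. Compactness at that end then follows as in \cite[\S9.5]{CO}. Indeed, the top component of a limit would be a regular parametrized Floer cylinder with negative punctures, and each puncture lowers the dimension by $2\iota(s)-2\geq2$. This excludes such limits from moduli spaces of dimension at most one.

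Thus $HF_G$ is a module over $H^*(BG)=\Q[u,v]$, with $v$ corresponding to the Reeb flow. It has the usual exact triangles for action windows, and a Gysin sequence
\[
\cdots\to HF_G^{k-2}\xrightarrow{\ v\ }HF_G^k\to HF_{S^1}^k\to HF_G^{k-1}\to\cdots,
\]
where $HF_{S^1}$ is equivariant for the rotation only. The window containing the single time $t$ contributes $\bigoplus_FH^*_G(F\cap M)$, each summand shifted by $2\iota(s)-n+1$. The orientation systems are trivial because the linearized flow is complex linear \cite{KvK}.

On $F\cap M$ the group $G$ acts through the Reeb flow, via the linear form $tu+v$. So $H^*_G(F\cap M)$ is a polynomial ring in one variable over $H^*(F/\C^*)$. On it $tu+v$ acts nilpotently, and every linear form not proportional to $tu+v$ acts injectively. Different times give non-proportional forms, so by induction on the action all connecting homomorphisms vanish. Moreover $v$ acts injectively on every window, because $t\neq0$. Hence it acts injectively on $HF_G$, and $HF_{S^1}=HF_G/vHF_G$ has the stated Betti numbers for the sectors with $t<a$. Now let $a\to\infty$; by \eqref{sym} each degree stabilizes.
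\end{proof}

For $\ell\in\Z$ define
\[
b_\ell=\sum_s\dim H^{2(\ell-\iota(s))}(F/\C^*),
\]
where now the sum is over \emph{all} sectors. A sector contributes to $b_\ell$ exactly when $\iota(s)\leq\ell\leq\bi(s)$, and we then say that it \emph{covers} $\ell$. By \eqref{sym} the sequence has period $I$, and $b_\ell=b_{n-1-\ell}$. For $\ell\geq n$ only positive times contribute, so $b_\ell=\dim SH^{+,S^1}_{2\ell-n+1}$. A periodic sequence is determined by its tail. Therefore $(b_\ell)$ and its mean value $\bar b$ are \emph{invariants of the contact structure}. Note that
\begin{equation}\label{count}
\sum_{s=(t,F),\ 0<t\leq1}\dim F\leq\bar b\,I .
\end{equation}

\begin{defn}
A terminal contact manifold is \emph{sparse} if $b_0\geq2$ and there is no $\ell$ with $b_\ell\geq2$ and $b_{\ell+1}\geq2$.
\end{defn}

\section{Reeb Orbits and the Hilbert Series}\label{sec:hilbert}

In this section $\dim\gt\geq2$. We begin with an index inequality in the spirit of Mori's bend and break. A related inequality, for a single sector, is proved by Li and Zhou \cite{LZ2}. To avoid obstructions we work with discs instead of closed curves, in a finite dimensional model similar to Drinfeld's \cite{Dri}.

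\begin{prop}\label{discs}
For each sector $s=(t,F)$ there are a later sector $s'$ with $\iota(s')\leq\bi(s)+1$ and an earlier sector $s''$ with $\bi(s'')\geq\iota(s)-1$.
\end{prop}

\begin{proof}
By \eqref{sym} it is enough to find $s'$, and we may assume $t>0$. Embed $Y$ in an affine space by homogeneous functions of weights $w_j$, and let $r$ be a common multiple of the $w_j$. Let $\gamma\not\equiv o$ be a holomorphic disc in $Y$. A \emph{puncture} of $\gamma$ is a point $z_0$ with $\gamma(z_0)=o$. Near it
\begin{equation}\label{type}
\gamma(z)=(z-z_0)^{t_0}\cdot\varphi\bigl((z-z_0)^{1/r}\bigr),\qquad t_0=\min_j\frac{\operatorname{ord}_{z_0}\gamma_j}{w_j},
\end{equation}
where $\varphi$ is holomorphic with values in $Y^*$. Since $\varphi(0)\in Y^{t_0\xi}$, this determines a sector, the \emph{type} of the puncture.

\emph{Step 1: a degenerating family.} The torus has a fixed point on $F/\C^*$, so some $y\in F$ has a stabilizer of positive dimension. Choose a one parameter subgroup of the stabilizer with a positive weight on $T_yY$. By \cite{BB} its attracting cell at $y$ is isomorphic to a linear representation of the stabilizer. This gives a polynomial embedding $\varphi:\C\to Y^*$ with $\varphi(0)=y$ and $e^{2\pi it}\cdot\varphi(z)=\varphi(e^{2\pi i\theta}z)$ for some rational $\theta$. Choose $b>0$ with $b+\theta\in\Z$, put $\nu=\max_j\deg\varphi_j/w_j>0$, and set
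\[
\gamma_\epsilon(z)=\epsilon^\nu z^t\cdot\varphi(z^b/\epsilon),\qquad\epsilon>0.
\]
These are polynomial maps of bounded degree. Each has a single puncture, at $0$, of type $s$. As $\epsilon\to0$ they converge to $\gamma_0(z)=z^{t_1}\cdot y'$, where $y'\neq o$ and $t_1=t+b\nu>t$.

\emph{Step 2: a finite dimensional model.} Choose a linear projection $\pi:Y\to\C^n$ and a closed disc $\Delta$ centred at $0$ such that $\pi$ is \'etale along $\gamma_0(\partial\Delta)$. Write $\pi^*(dx_1\wedge\dots\wedge dx_n)=J\Omega$ with $J\in R$, and let $j_0$ be the winding number of $J\circ\gamma_0$ on $\partial\Delta$. Let $V$ be the space of polynomial maps $\C\to\C^n$ of degree less than a large number $K$. Each $x\in V$ close to $x_0=\pi\gamma_0$ has a unique lift $\gamma_x$ close to $\gamma_0$ on a neighbourhood of $\partial\Delta$. Let $\mathcal A$ be the set of those $x$ for which $\gamma_x$ extends over $\Delta$, with $j$th coordinate vanishing to order at least $tw_j$ at $0$. It is defined by the vanishing of Laurent coefficients, so it is analytic. It contains $x_0$, and $x_\epsilon=\pi\gamma_\epsilon$ for small $\epsilon$.

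Let $x\in\mathcal A$, and let $\gamma_x$ have punctures $z_0=0,z_1,\dots,z_p$ of types $s_0,\dots,s_p$. Let $\Gamma_x$ be the module of holomorphic vector fields along $\gamma_x$ which near each puncture come from variations of $\varphi$ in \eqref{type}. Take eigencoordinates at $\varphi(0)$, of weights $a_k$. Near a puncture of time $t_0$, a basis of $\Gamma_x$ is given by the fields $(z-z_0)^{\{-a_k(t_0\xi)\}}\partial_k$, transported by $(z-z_0)^{t_0}$. On this basis $\Omega$ vanishes to order exactly the index of the puncture. Taking the determinant of $d\pi$, we see that
\begin{equation}\label{colength}
d\pi(\Gamma_x)\subset\calo(\Delta)^n\quad\text{has colength}\quad j_0+\sum_{i=0}^p\iota(s_i).
\end{equation}
Counting the zeros of $f\circ\gamma_x$, for a homogeneous $f$ with $f(y')\neq0$, shows that the times of the $s_i$ have sum at most $t_1$. Each is at least $1/r$. So the colength is bounded independently of $x$ and $K$. We take $K$ larger than this bound; then $V$ surjects onto $\calo(\Delta)^n/d\pi(\Gamma_x)$.

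\emph{Step 3: counting dimensions.} The discs near $\gamma_\epsilon$ with one puncture, at $0$ and of type $s$, correspond by \eqref{type} to equivariant maps from a closed disc to $Y^*$. They form a complex Banach manifold \cite{For} with tangent space $\Gamma_{x_\epsilon}$. By Step 2, composition with $\pi$ is a Fredholm immersion of this manifold, transverse to $V$. Thus $\mathcal A$ has dimension at least $\dim V-j_0-\iota(s)$ at $x_\epsilon$. Let $\mathcal A'$ be an irreducible component of $\mathcal A$ through $x_0$ which has at least this dimension and contains some $x_\epsilon$.

The holomorphic map $x\mapsto\lim_{z\to0}z^{-t}\cdot\gamma_x(z)$ sends $\mathcal A'$ to $F\cup\{o\}$, and $x_0$ to $o$. In $F\cup\{o\}$ the point $o$ is the zero set of $\dim F$ functions. So the preimage of $o$ has a component $\mathcal B$ with
\[
\dim\mathcal B\geq\dim V-j_0-\iota(s)-\dim F.
\]
On a dense open subset of $\mathcal B$ the number and the types $s_0,\dots,s_p$ of the punctures are constant, and their positions vary holomorphically. The sector $s_0$ is later than $s$. A tangent vector to $\mathcal B$ which fixes $z_1,\dots,z_p$ to first order lies in $d\pi(\Gamma_x)$, as we see by differentiating \eqref{type}. By \eqref{colength},
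\[
\dim\mathcal B\leq\dim V-j_0-\iota(s_0)-\sum_{i=1}^p(\iota(s_i)-1).
\]
The two inequalities and \eqref{two} give $\iota(s_0)\leq\iota(s)+\dim F$.
\end{proof}

\begin{lem}\label{order}
Suppose that $(M,\cald)$ is sparse. If $s$ is earlier than $s'$, then $\bi(s)\leq\iota(s')$. If several sectors have the same time, then they all have $\dim F=1$ and the same index.
\end{lem}

\begin{proof}
By Proposition \ref{discs}, an earliest sector with $\bi\geq\ell$ has $\iota\leq\ell$, so it covers $\ell$. Hence the first time $t^-(\ell)$ at which $\ell$ is covered is a nondecreasing function of $\ell$. By symmetry, so is the last time $t^+(\ell)$. One of $\ell$ and $\ell+1$ is covered by only one sector, and therefore $t^+(\ell)\leq t^-(\ell+1)$. This proves the first assertion.

Now consider the sectors of a fixed time, and put $a=\min\iota$ and $b=\max\bi$. Earlier sectors have $\bi\leq a$ and later ones have $\iota\geq b$. By Proposition \ref{discs}, each of our sectors has $\iota\leq a+1$ and $\bi\geq b-1$.

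Suppose that one of them has $\iota=a+1$. Then an earlier sector covers $a$, so $b_a\geq2$ and $b_{a+1}=1$. A sector of our time with $\iota=a$ must then have $\bi=a$. It follows that $b=a+1$, and by Proposition \ref{discs} a later sector covers $a+1$. This contradicts $b_{a+1}=1$. So all our sectors have $\iota=a$, and by symmetry $\bi=b$. If there are two of them, sparseness forces $a=b$.
\end{proof}

\begin{thm}\label{cyclotomic}
Suppose that $(M,\cald)$ is sparse and $\dim\gt\geq2$. Then
\[
H(x)=\prod_\alpha(1-x^\alpha)^{-c_\alpha},\qquad c_\alpha\in\Z,
\]
is a finite product, and every $\alpha$ with $c_\alpha\neq0$ is the weight of a nonzero holomorphic function on $Y$. Put
\[
\Psi(\lambda)=\sum_\alpha c_\alpha\lceil\alpha(\lambda)\rceil,\qquad\nu(\lambda)=\sum_{\alpha(\lambda)\in\Z}c_\alpha .
\]
Then the following hold for rational $\lambda\in\gt$.
\begin{enumerate}
\item[(i)] $Y^\lambda\neq\emptyset$ if and only if $\nu(\lambda)>0$. In that case each component has dimension $\nu(\lambda)$ and index $\Psi(\lambda)$, and $Y^\lambda$ is connected if $\nu(\lambda)\geq2$.
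\item[(ii)] If $\nu(\lambda)<0$ then $\nu(\lambda)=-1$. Along a rational ray in $\gt^+$ the neighbouring points with $\nu\neq0$ have $\nu>0$, and their sectors cover $\Psi(\lambda)-1$. In particular $b_{\Psi(\lambda)-1}\geq2$.
\item[(iii)] $0\leq\Psi(\lambda)-A(\lambda)\leq n$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a primitive $\xi$, and let $t_i$, $i\in\Z$, be the times of sectors in increasing order. By Lemma \ref{order} the sectors of time $t_i$ have a common index $\iota_i$ and a common dimension $d_i$. Together with Proposition \ref{discs} the lemma shows that $\iota_{i+1}$ is $\iota_i+d_i$ or $\iota_i+d_i-1$. In the second case we call $(t_i,t_{i+1})$ a \emph{drop}. Summing over a period, we find that there are $\sum d_i-I$ drops in it.

By \eqref{sign} the leading terms at $t_i$ do not cancel, so $H_\xi$ has a pole of order exactly $d_i$ there. Write $H_\xi=Q_1/Q_2$ in lowest terms, with $Q_1,Q_2\in\Z[x]$ of constant term $1$. Then $\deg Q_2=\sum d_i$, and $\deg Q_1=\sum d_i-I$ by \eqref{gor}. The function $h$ has the sign $(-1)^{\iota_i+d_i}$ just after $t_i$, and the sign $(-1)^{\iota_{i+1}}$ just before $t_{i+1}$. So it vanishes in every drop. This accounts for all the zeros of $Q_1$: they are simple, they lie on the unit circle, and there is exactly one in each drop. By Kronecker's theorem they are roots of unity.

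Let now $\xi$ vary. Write $H$ as a polynomial $Q\in\Z[\Lambda]$ divided by a product of binomials $1-x^\alpha$. Each specialization $Q_\xi$ has logarithmic Mahler measure $0$. By Lawton's theorem \cite{Law}, these measures converge to that of $Q$ when the shortest nonzero character vanishing on $\xi$ becomes long. So $Q$ has measure $0$. By \cite{Boyd}, up to a signed monomial it is a product of cyclotomic polynomials evaluated at monomials. This gives the product formula, where we choose the signs of the $\alpha$ so that they are positive on a fixed generic Reeb vector.

The series $\log H$ is supported on the semigroup of weights of the domain $R$, and its coefficient at $\alpha$ is $\sum_kc_{\alpha/k}/k$. So if $c_\alpha\neq0$, some $\alpha/k$ is a weight, and then so is $\alpha$.

We have $\sum c_\alpha=n$, and $\sum c_\alpha\alpha=A$ by \eqref{gor}. Hence $\Psi-A$ is $N$-periodic, and in (i)--(iii) we may take $\lambda=t\xi\in\gt^+$. Then $\nu(\lambda)$ is the order of the pole of $H_\xi$ at $e^{2\pi it}$, and $\Psi(\lambda)$ is the number of poles minus the number of zeros with time in $[0,t)$. So $\Psi(t_i\xi)=\iota_i$, and (i) and (ii) follow. Finally $\Psi(t\xi)-tI$ decreases on $(t_i,t_{i+1}]$, and at the two ends it lies in $[0,n]$ by \eqref{sym}. This gives (iii).
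\end{proof}

We call the $\alpha$ with $c_\alpha\neq0$ the \emph{factor weights}. A \emph{wall} is a hyperplane $\{\alpha=m\}$, $m\in\Z$, on which the generic value of $\nu$ is nonzero. This value is its \emph{order}.

\begin{lem}\label{radial}
On a wall $W$ of order $-1$, the function $\Psi$ is constant away from the other walls, and $W$ is parallel to $\ker A$.
\end{lem}

\begin{proof}
Let $\lambda_0$ be a general rational point of the intersection of $W$ with another wall. By periodicity we may assume $\lambda_0\in\gt^+$. Take a rational ray through a general point $\lambda\in W$ close to $\lambda_0$. It crosses the walls through $\lambda_0$ one at a time, and by (ii) one of them has positive order. So $Y^{\lambda_0}\neq\emptyset$. Put $a=\Psi(\lambda_0)$ and $d=\nu(\lambda_0)$.

The sectors of the ray near $\lambda_0$ are the fixed components of a circle action on $Y^{\lambda_0}/\C^*$. The index of each is $a$ plus half the Morse index of the moment map along it. The moment map is a perfect Morse-Bott function \cite{LT}. So these sectors together contribute to $(b_\ell)$ exactly what $Y^{\lambda_0}$ does.

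By (ii) one of them covers $\ell=\Psi(\lambda)-1$, so $a\leq\ell\leq a+d-1$. Then $W$ is neither the first nor the last of the walls crossed, for that would give $\ell=a-1$ or $\ell=a+d$. By (ii) again, $Y^{\lambda_0}$ contributes at least $2$ to $b_\ell$. If $d\geq2$ it is connected, and its even Betti numbers are symmetric and unimodal by the hard Lefschetz theorem. Sparseness then forces $\ell=a+(d-1)/2$. This also holds if $d=1$. So $\Psi$ has the same value on both sides of $\lambda_0$ in $W$, and is constant.

Translation by a lattice vector $\mu$ parallel to $W$ changes $\Psi$ by $A(\mu)$. Hence $A(\mu)=0$.
\end{proof}

\section{A Contact Obstruction}

Our obstruction says that in the presence of an extremal metric, the inequality $b_0\geq2$ must recur within bounded time along every arithmetic progression through $0$.

\begin{thm}\label{obstruction}
Given positive integers $n\geq3$, $\beta$ and $P$, there is a number $L$ with the following property. Let $(M,\cald)$ be a sparse contact manifold of dimension $2n-1$ with $b_\ell\leq\beta$ for all $\ell$. If it supports an extremal Sasaki metric, then $b_\ell\geq2$ for some multiple $\ell$ of $P$ with $0<\ell\leq L$.
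\end{thm}

When $\dim\gt=1$ this follows from the next proposition, since $b_{PI}=b_0$. The proposition does not require sparseness.

\begin{prop}\label{rankone}
Suppose that $\bar b\leq\beta$, that $\dim\gt=1$, and that $Y$ is the cone of an extremal metric. Then $I$ is bounded in terms of $n$ and $\beta$.
\end{prop}

\begin{proof}
We first bound the volume from below, by the method of Koll\'ar \cite{Kol}. Let $X$ be the orbifold $Y^*/\C^*$, with its ample line bundle $\mathcal L$, so that $-K_X=I\mathcal L$. Put $\delta=\sum_{0<t\leq1}\dim Y^{t\xi}$, where empty sets count $0$. Then $\delta\leq\beta I$ by \eqref{count}. For a coherent sheaf $\mathcal F$ on $X$, Riemann-Roch expresses $\chi(\mathcal F\otimes\mathcal L^j)$ as a sum of terms $p_t(j)e^{-2\pi ijt}$, with $p_t$ a polynomial of degree less than $\dim Y^{t\xi}$. So if this function of $j$ vanishes at $\delta$ consecutive integers, it vanishes identically. By Kodaira vanishing, $R_j\neq0$ for some $0<j\leq\delta$.

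Let $\mathfrak b\neq0$ be the ideal sheaf generated by the sections of $\mathcal L^j$ with $0<j\leq m$, and let $Z$ be a component of its zero set. We claim that some section of degree at most $nm+\delta$ does not vanish on $Z$.

Take a log resolution $\mu:X'\to X$ with $\mathfrak b\calo_{X'}=\calo(-G)$. Then $m\mu^*\mathcal L-G$ is nef. The log canonical threshold $c$ of $\mathfrak b$ at the generic point of $Z$ is less than $n$. So we can perturb $cG$ to an effective $\Q$-divisor $\Delta$ with normal crossing support such that $(nm+I)\mu^*\mathcal L-\Delta$ is ample and, over the generic point of $Z$, the divisor $\Delta-K_{X'/X}$ has exactly one component $E$ of coefficient $1$, all other coefficients being smaller. Here $\mu(E)=Z$. Put $B=K_{X'/X}-\lfloor\Delta\rfloor$. The sheaves $\mu_*\calo(B)\subset\mu_*\calo(B+E)$ are ideals, and at the generic point of $Z$ they are the ideal of $Z$ and the unit ideal.

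For $j\geq nm$, the Kawamata-Viehweg theorem on orbifolds \cite{MO} applies to $B+j\mu^*\mathcal L$ and to $B+E+j\mu^*\mathcal L$. Hence $\calo_E(B+E+j\mu^*\mathcal L)$ has no higher cohomology, and all its sections lift to $X'$. Its Euler characteristic is not identically zero in $j$. So it has a nonzero section for some $j\leq nm+\delta$, and the lift of this section proves the claim.

By the claim, replacing $m$ by $nm+\delta$ lowers the dimension of the zero set of $\mathfrak b$. So this set is empty for some $m\leq C_n\delta$. Then $R$ contains $n$ algebraically independent homogeneous elements of degree at most $m$, and the normalized volume of $\xi$ satisfies
\[
I^n\lim_{x\to1}(1-x)^nH_\xi(x)\geq(I/m)^n\geq(C_n\beta)^{-n}.
\]

Since $\dim\gt=1$, the extremal metric has constant scalar curvature. As $c_1(\cald)=0$ and $I>0$, a transverse homothety makes it Sasaki-Einstein. So $(Y,\xi)$ is K-semistable \cite{CS}, that is, $\xi$ minimizes the normalized volume \cite{LX}. By \cite[Theorem 1.1]{XZ}, the K-semistable Fano cones of dimension $n$ with normalized volume bounded below are fibres of finitely many $\Q$-Gorenstein families of finite type with fibrewise torus actions. For our cones this torus is the complexification of $T$, because $T$ is maximal and one dimensional. The weight of $\Omega$ is locally constant in such a family, so it takes finitely many values.
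\end{proof}

For the rest of this section we assume the hypotheses of Theorem \ref{obstruction} and $\dim\gt\geq2$. Constants depend only on $n$ and $\beta$. Write the radial factor weights as $jA$, and their exponents as $c_j$. Theorems \ref{bvc} and \ref{cyclotomic} show that
\begin{equation}\label{lich}
c_j=0\qquad\text{for }j<1/n .
\end{equation}
This is the only use we make of the extremal metric.

Let $\saw{\tau}=\{\tau\}-\frac12$ for $\tau\notin\Z$, and $\saw{\tau}=0$ for $\tau\in\Z$. Put
\[
S(\tau)=\sum_jc_j\saw{j\tau},\qquad\nu(\tau)=\sum_{j\tau\in\Z}c_j,\qquad W_\tau=\{A=\tau\}.
\]
On the compact torus $W_\tau/(N\cap\ker A)$ every non-radial character is equidistributed. So the mean value of $\Psi$ on $W_\tau$ is
\begin{equation}\label{mean}
\tau+\tfrac12(n-\nu(\tau))-S(\tau).
\end{equation}
By (iii) we have $|S|\leq n/2$ almost everywhere. By (ii) and Lemma \ref{radial}, whenever $\nu(\tau)=-1$ the number
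\begin{equation}\label{level}
\ell(\tau)=\tau+\tfrac12(n-1)-S(\tau)\quad\text{is an integer, and}\quad b_{\ell(\tau)}\geq2 .
\end{equation}

\begin{lem}\label{top}
There are radial factor weights, and the largest one, $eA$, satisfies $c_e=-1$, $\ell(1/e)=n-1$ and $e<2\beta$. Moreover $\sum_j|c_j|$ is bounded by a constant.
\end{lem}

\begin{proof}
Choose a primitive $\xi$ on which the factor weights take distinct values. The sector of time $0$ covers $0,\dots,n-1$, and contributes $1$ to $b_{n-1}=b_0\geq2$. By Lemma \ref{order} the next sector has index $n-1$, so the interval between them is a drop. The first zero or pole of $H_\xi$ at a positive time is therefore a zero, at which $\Psi=n$. It occurs at time $1/\alpha(\xi)$, where $\alpha$ is the factor weight that is largest on $\xi$. So $c_\alpha=-1$, and $\alpha$ is radial by Lemma \ref{radial}. Thus $\alpha=eA$ for every such $\xi$, and $\ell(1/e)=n-1$.

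Let $\rho\neq0$ be a lattice point on the boundary of $\gt^+$. Then $A(\rho)>0$, since otherwise all factor weights would vanish on $\rho$. The action generated by $\rho$ has nonnegative weights on $R$, and has fixed points in $Y^*$. By \cite{BB}, the generic fibre of $Y\to\operatorname{Spec}R^\rho$ is a weighted affine space. The rank of a graded $R^\rho$-module is the limiting ratio of its Hilbert series to that of $R^\rho$. So the Hilbert series of this fibre is $\prod_{\alpha(\rho)>0}(1-x^{\alpha(\rho)})^{-c_\alpha}$. It follows that the sum of the $c_\alpha$ with $\alpha(\rho)=eA(\rho)$ is nonnegative, and hence some factor weight other than $eA$ has this value on $\rho$.

Now take the ray of $\xi$ close to $\rho$. The second largest value $m$ of a factor weight on $\xi$ then exceeds $eI/2$. By (ii), $H_\xi$ has a pole at time $1/m$. So every time in $\frac1m\Z$ carries a sector, and $m\leq\beta I$ by \eqref{count}. Hence $e<2\beta$.

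The Fourier series of $S$ is $-\frac1\pi\sum_\omega C(\omega)\sin2\pi\omega\tau$, where $C(\omega)=\sum_kc_{\omega/k}/k$. Since $S$ is bounded, so is $\sum C(\omega)^2$. M\"obius inversion gives $c_j=\sum_k\mu(k)C(j/k)/k$. By \eqref{lich} and $j<2\beta$, only $k<2n\beta$ occur here. So $\sum c_j^2$ is bounded, and it is at least $\sum|c_j|$.
\end{proof}

The next lemma is the usual key to the terminal lemma \cite[\S5]{YPG}.

\begin{lem}\label{odd}
Let $\sigma$ be a function on $\Z/r$ with $\sum_a\sigma(a)\saw{am/r}=0$ for all $m\in\Z$. Then $\sigma(a)=\sigma(-a)$.
\end{lem}

\begin{proof}
On odd functions on $\Z/r$ define $U_k\psi(m)=\psi(km)$, and consider $\psi(m)=\sum_a\sigma(a)\sin(2\pi am/r)$. The hypothesis says that $\sum_{k\geq1}U_k\psi/k=0$. The $U_k$ commute, so they can be triangularized simultaneously. Each joint eigenvalue is an odd, periodic, completely multiplicative function of $k$, that is, an odd Dirichlet character $\chi$. The eigenvalues of $\sum U_k/k$ are thus the numbers $L(1,\chi)\neq0$. So $\psi=0$.
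\end{proof}

\begin{lem}\label{gap}
There is a constant $\epsilon>0$ such that $j\leq e-\epsilon$ for every radial factor weight $jA\neq eA$.
\end{lem}

\begin{proof}
Let $uA$ be the second largest radial factor weight, and suppose that $e-u$ is small. In particular $u>e/2$, so $\nu(1/u)=c_u$.

Suppose $c_u<0$, so that $c_u=-1$. The function $S$ has bounded slope, it jumps by $1$ at $1/e$ and at $1/u$, and it is continuous in between. So $\ell(1/u)=\ell(1/e)-1+O(e-u)$, which forces $\ell(1/u)=n-2$. By \eqref{level} this contradicts sparseness.

Hence $c_u=d>0$. For general rational $\lambda\in W_{1/u}$, the set $Y^\lambda$ is the fixed set of $G=\ker(uA)\subset T$. Let $F$ be one of its components; it has dimension $d$. The circle $T/G$ acts freely on $F$. Indeed, a larger stabilizer would give $\nu(1/ku)>0$ for some $k\geq2$, whereas $ku>e$. So $\kappa_F(uI)^d$ is the degree of an ample line bundle on a projective manifold, and is at least $1$.

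Let $a_1,\dots,a_{n-d}\in\Lambda/\Z uA$ be the conormal weights of $F$. For $0\neq a\in\Q/u\Z$ put
\[
\sigma(a)=\sum_{j\equiv a}c_j-\#\{i\mid a_i\equiv aA\}.
\]
Then $\sum|\sigma(a)|$ is bounded. For $m\in\Z$ and general rational $\lambda\in W_{m/u}$, the component of $Y^\lambda$ containing $F$ has dimension $\nu(m/u)$ and index $A(\lambda)+\sum\{-a_i(\lambda)\}$. By (i) this index is $\Psi(\lambda)$. Averaging over $W_{m/u}$ and comparing with \eqref{mean} gives $\sum_a\sigma(a)\saw{am/u}=0$. So $\sigma$ is even, by Lemma \ref{odd}.

Next we compare \eqref{loc} with the product formula at a general rational $\lambda\in W_{1/u}$, translated into $\gt^+$ by a lattice vector. By \eqref{sign} and (i), all the leading terms in \eqref{loc} have the same argument. Keeping only that of $F$, we get
\[
\prod_{\alpha\neq uA}|1-e^{2\pi i\alpha(\lambda)}|^{-c_\alpha}\geq\prod_i|1-e^{2\pi ia_i(\lambda)}|^{-1}.
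\]
Take logarithms and average over $W_{1/u}$. The non-radial characters have mean zero, and there remains
\begin{equation}\label{even}
\sum_a\sigma(a)\log|1-e^{2\pi ia/u}|\leq0 .
\end{equation}

Let $0<a<1/6n$. By \eqref{lich} and the choice of $u$, the only radial factor weight $jA$ which can have $j\equiv a$ is $eA$. So $\sigma(a)\leq0$, and $\sigma(e-u)\leq-1$. Since $\sigma$ is even, all the terms of \eqref{even} with $0<|a|<1/6n$ are nonnegative. One of them is at least $-\log(2\pi(e-u)/u)$. The remaining terms have bounded sum, because $1/n\leq u<2\beta$. Hence $e-u$ is bounded away from $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstruction}]
It remains to treat the case $\dim\gt\geq2$. We use recurrence, much as in the common index jump theorem \cite{LoZ}. Let $\epsilon'>0$ be a small constant. The number of radial factor weights is bounded. So by Dirichlet's theorem there is a positive multiple $\tau_0$ of $P$, bounded in terms of $n$, $\beta$ and $P$, such that $j\tau_0$ is within $\epsilon'$ of an integer whenever $c_j\neq0$. Let $m$ be the integer nearest to $e\tau_0$, and put
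\[
\tau=(m-1)/e=\tau_0-1/e+O(\epsilon').
\]
For the other radial factor weights we have $j\tau\equiv-j/e+O(\epsilon')$ modulo $1$. By \eqref{lich} and Lemmas \ref{top} and \ref{gap}, the numbers $j/e$ are bounded away from $0$ and $1$. Hence $\nu(\tau)=c_e=-1$ and $S(\tau)=S(-1/e)+O(\epsilon')$. Since $\ell(-1/e)=n-1-\ell(1/e)=0$, we obtain
\[
\ell(\tau)=\tau_0+\ell(-1/e)+O(\epsilon')=\tau_0+O(\epsilon').
\]
Both $\ell(\tau)$ and $\tau_0$ are integers, so they are equal. By \eqref{level}, $b_{\tau_0}\geq2$.
\end{proof}

\section{Applications to Links of Weighted Homogeneous Polynomials}

Let $f(z_0,\dots,z_n)$ be weighted homogeneous of degree $1$, with an isolated singularity and with weights $q_i\in(0,\frac12]$. Assume that at least two of the weights equal $\frac12$. The link $L_f$ is simply connected and of positive Sasaki type, with $c_1(\cald)=0$. For $j\in\Z$ put $E_j=\{i\mid q_ij\in\Z\}$ and
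\[
\ell_j=\tfrac12\sum_{i=0}^n\bigl(\lceil q_ij\rceil+\lfloor q_ij\rfloor+1\bigr)-j-1 .
\]
Let $\mu_j=1$ if $E_j$ is empty. Otherwise let $\mu_j$ be the multiplicity of the eigenvalue $1$ in the monodromy of the restriction of $f$ to $\C^{E_j}$.

\begin{lem}\label{ranks}
The link $L_f$ is terminal, and $b_\ell=1+\sum_{\ell_j=\ell}\mu_j$.
\end{lem}

\begin{proof}
Measure the time $\tau$ so that $f$ has degree $1$. A sector of time $\tau$ has index $\psi(\tau)=\sum\lceil q_i\tau\rceil-\lceil\tau\rceil$. For $\tau>0$ this is at least $2\lceil\tau/2\rceil-\lceil\tau\rceil+n-1\geq2$, so the singularity is terminal.

The fixed locus at time $\tau$ is a coordinate subspace if $\tau\notin\Z$, and a hypersurface in $\C^{E_\tau}$ if $\tau\in\Z$. When it is nonempty, its dimension is the jump of $\psi$ at $\tau$. So the powers of the hyperplane classes cover each integer once for every time that $\psi$ passes it upwards. The function $\psi$ tends to $\pm\infty$ as $\tau\to\pm\infty$. It jumps down only at the integers $j$ with $E_j=\emptyset$, where it passes $\ell_j$. The remaining cohomology is the primitive middle cohomology at the integral times $j$. It has rank $\mu_j$ and lies at level $\psi(j)+|E_j|/2-1=\ell_j$.
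\end{proof}

\begin{thm}\label{links}
Let $f_k=z_0^k+g(z_1,\dots,z_n)$, where one of the following holds.
\begin{enumerate}
\item[(a)] $g$ is any weighted homogeneous polynomial with an isolated singularity, of the form $g'(z_1,\dots,z_{n-5})+z_{n-4}^2+\dots+z_n^2$.
\item[(b)] $g=z_1^3+z_2^2+z_3^2+z_4^2$, and $k$ is prime to $6$.
\item[(c)] $g=z_1^p+z_2^2+z_3^2$ with $p\geq2$, and $p$ does not divide $k$.
\end{enumerate}
Then for all sufficiently large $k$ the contact manifold $L_{f_k}$ supports no extremal Sasaki metric. Each contact manifold occurs for only finitely many $k$.
\end{thm}

\begin{proof}
In all cases $\ell_{-1}=0$ and $\mu_{-1}=1$, so $b_0\geq2$.

In case (a), each summand in the definition of $\ell_j$ is nondecreasing in $j$, and each square contributes $(j+1)/2$ to $\ell_j$. So $\ell_{j+1}-\ell_j\geq3/2$, and the link is sparse. The eigenvalues of the monodromy of $z_0^k$ are distinct. So by the Sebastiani-Thom theorem $\mu_j$ is at most the Milnor number of $g$, and $b_\ell$ is bounded independently of $k$.

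In case (b), $\mu_j=0$ unless $E_j$ is empty, because the exponents $2,3,k$ are pairwise coprime and the number of squares is odd. If $E_j$ is empty then $j$ is prime to $6$ and
\[
\ell_j=(j+1)/2+\lceil j/3\rceil+\lceil j/k\rceil .
\]
Two such values differ by at least $2$. So the link is sparse and $b_\ell\leq2$.

In both cases let $d$ be a common denominator of $q_1,\dots,q_n$, and put $P=d(q_1+\dots+q_n-1)$. If $0<md\leq k$ and $j=md-1$, then $E_j$ is empty and $\ell_j=mP+1$. So $b_{mP+1}\geq2$, and by sparseness
\[
b_{mP}=1\qquad\text{for }0<m\leq k/d .
\]
For large $k$ this is incompatible with Theorem \ref{obstruction}. The least $m>0$ with $b_{mP}\geq2$ is a contact invariant. It is finite by periodicity and tends to infinity with $k$, which gives the last assertion.

In case (c) the link is not sparse, and we use the classification of threefold singularities instead. Let $k>p$ and $c=\gcd(p,k)<p$. Here $\mu_j=1$ if neither $p$ nor $k$ divides $j$, and $\mu_j=c-1$ if both do. For the other $j$ the number $\ell_j$ is not an integer. Lemma \ref{ranks} gives
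\[
b_2=p,\qquad\bar b=p-\frac{p^2-c^2}{p+k}.
\]
So each value of $\bar b$ occurs for only finitely many $k$. It is now enough to show that an extremal metric confines $\bar b$ to a finite set depending on $p$. If $\dim\gt=1$ this follows from Proposition \ref{rankone}, since $I\bar b\in\Z$.

Let $\dim\gt\geq2$. A terminal Gorenstein threefold singularity is a hypersurface \cite{Reid}, and $Y$ is singular because $b_2>1$. Choose $T$-homogeneous coordinates, and split the equation of $Y$ into a nondegenerate quadratic form and a polynomial of order at least three in the other variables. The normalized weights of these other variables are unique \cite{Sai}. So the variables are radial, and the quadratic form has rank at least two because $\dim\gt\geq2$.

The equation therefore has normalized weights $\frac12,\frac12,q_1,q_2$ with $\frac12\geq q_1\geq q_2$, and $A$ is $q_1+q_2$ times its degree. By Theorem \ref{bvc}, $q_2\geq(q_1+q_2)/3$, that is, $q_2\geq q_1/2$. Lemma \ref{ranks}, applied to $Y$, gives $p=b_2\geq1/q_1$. So all the weights are at least $1/2p$. For each variable $z_i$ the equation contains a monomial $z_i^a$ or $z_i^az_l$, where now $a\leq2p$. This leaves finitely many possibilities for the weights, and hence for $\bar b$.
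\end{proof}

\section{Explicit Examples}

Table \ref{tab} lists the links we need. Their diffeomorphism types are classical; see \cite{Bri} and \cite[Chapters 9 and 10]{BG}. In the table $\Sigma$ is the Kervaire sphere. In the last row the link is, up to orientation, $l$ times the Milnor generator of the finite cyclic group $bP_{2n}$.

\begin{table}[h]
\small
$\begin{array}{|c|c|c|}
\hline
\text{Manifold}&f_k&\text{Conditions}\\\hline
\#m(S^2\times S^3),\ m\geq0&z_0^k+z_1^{2m+2}+z_2^2+z_3^2&k\equiv m+1\bmod 2m+2\\
S^{2n-1}&z_0^k+z_1^2+\dots+z_n^2&n\geq5\text{ odd},\ k\equiv\pm1\bmod8\\
\Sigma^{2n-1}&z_0^k+z_1^2+\dots+z_n^2&n\geq5\text{ odd},\ k\equiv\pm3\bmod8\\
\text{Unit tangent bundle of }S^n&z_0^k+z_1^2+\dots+z_n^2&n\geq5\text{ odd},\ k\equiv2\bmod8\\
S^{n-1}\times S^n&z_0^k+z_1^2+\dots+z_n^2&n\geq5\text{ odd},\ k\equiv0\bmod8\\
(S^{n-1}\times S^n)\#\Sigma&z_0^k+z_1^2+\dots+z_n^2&n\geq5\text{ odd},\ k\equiv4\bmod8\\
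\text{Any element of }bP_{2n}&z_0^k+z_1^3+z_2^2+\dots+z_n^2&n\geq4\text{ even},\ k=6l-1\\
\hline
\end{array}$
\vspace{.1in}
\caption{Links whose contact structure supports no extremal Sasaki metric when $k$ is large}
\label{tab}
\end{table}

The first row falls under case (c) of Theorem \ref{links}; for $m=0$ it gives $S^5$. The last row with $n=4$ falls under case (b), and everything else under case (a). Each manifold in the table occurs for infinitely many $k$. For $n$ odd the group $bP_{2n}$ is generated by the Kervaire sphere, so every homotopy sphere in Theorem \ref{main} appears. This proves Theorem \ref{main}. \hfill$\Box$

\medskip

For a sample case take the Ustilovsky sphere of $z_0^k+z_1^2+\dots+z_5^2$. Lemma \ref{ranks} shows that $b_\ell=2$ for $\ell=4,7,10,\dots$ and $b_\ell=1$ for the other $\ell\geq1$, up to $\ell$ of size about $3k/2$. On the other hand $b_0=2$. The function $z_0$ has shifted the pattern by one step at the origin. Theorem \ref{obstruction} with $P=3$ says that no cone with an extremal metric can maintain this shift for long.

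Some restriction like the one in case (c) is needed for our method. For $z_0^k+z_1^2+z_2^2+z_3^2$ with $k$ even we find $b_\ell=2$ for all $\ell$, just as for the Sasaki-Einstein link with $k=2$. In the sparse cases it is natural to expect more than we have proved.

\begin{question}
Let $n\geq5$ and $k\geq3$. Is the hypersurface $z_0^k+z_1^2+\dots+z_n^2=0$ the only Sasakian cone whose link has this contact structure? If so, Theorem \ref{links} holds for these links for every $k\geq3$.
\end{question}

\end{document}
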